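\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\ensuremath{\Box}\medskip}

\newcommand{\up}{\mathit{up}}
\newcommand{\find}{\mathit{find}}
\newcommand{\eval}{\mathit{eval}}
\newcommand{\close}{\mathit{close}}
\newcommand{\live}{\mathit{live}}
\newcommand{\okill}{\mathit{kill}}
\newcommand{\otop}{\mathit{top}}
\newcommand{\nca}{\mathit{nca}}
\newcommand{\sdom}{\mathit{sdom}}
\newcommand{\idom}{\mathit{idom}}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}

\title{Preorder Blocks: Simpler Linear-Time Pointer-Machine Algorithms\\
for Dominators and Other Path-Evaluation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
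We give a simpler proof of the theorem of Buchsbaum, Georgiadis, Kaplan, Rogers,
Tarjan, and Westbrook that a pointer machine needs only linear time for off-line
nearest common ancestors, minimum spanning tree verification and (randomized)
construction, interval analysis, dominators, and component trees. We cut the
preorder list of a tree into blocks of logarithmic length. Two jumps toward the
root, each leaving the current block, always land in a set that has about one
vertex per block. This lets elementary data structures reduce each problem to
independent instances on the blocks. After two such reductions the instances are
small enough for exhaustive search. The proof uses neither path compression nor
Ackermann's function, and the dominators algorithm uses neither interval analysis
nor spanning tree verification.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\begin{table}[t]
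\caption{Ingredients of the two proofs. Both also group identical small instances
and solve each group once.}
\label{tab:tools}
\begin{center}
\small
\begin{tabular}{l|p{6.6cm}|p{5.2cm}}
\hline
Problem & Buchsbaum et al.~\cite{bgkrtw} & This paper \\ \hline
All & microtrees; a refinement of the inverse-Ackermann analysis of path compression
    & preorder blocks; heaps and list merging \\
Off-line NCAs & disjoint set union & live ancestors \\
MSTs & Bor\r{u}vka tree; link-eval; Koml\'os's bound & NCAs; Koml\'os's bound \\
Interval analysis & Tarjan's algorithm; NCAs; path partition; set union combined with a stack
    & Tarjan's algorithm; live ancestors \\
Dominators & interval forest; left paths; NCAs; range minima; balanced link-eval;
    strong components; path minima
    & strong components; live ancestors \\
Component trees & a second kind of microtree partition & live ancestors \\ \hline
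\end{tabular}
\end{center}
\end{table}

This paper concerns six problems that come down to computations on the paths of a
tree. For each, Buchsbaum, Georgiadis, Kaplan, Rogers, Tarjan, and
Westbrook~\cite{bgkrtw} showed that linear time is achievable without random
access. Their model, and ours, is the pointer machine. Its records have a constant
number of fields. It can compare data and do arithmetic on them, but it can only
follow, copy, and test equality of pointers, so it cannot index an array. We give a
new proof of their theorem.

\begin{theorem}
\label{thm:main}
On a pointer machine, off-line nearest common ancestors (NCAs), minimum spanning
tree (MST) verification, interval analysis, dominators, and component trees can be
computed deterministically in linear time. An MST can be constructed in linear
expected time. Edge weights are used only in comparisons.
\end{theorem}

The original proof cuts small subtrees, called microtrees, from the bottom of a
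tree, and shows that path compression takes linear time on what remains. Most of
its difficulty lies in making each problem fit that analysis. For dominators in
particular, information flows in both directions between the microtrees and the
rest of the tree. (See Table~\ref{tab:tools}.) The later simplifications known to
us~\cite{fgmt,gabow,hagerup} achieve linear time only on a random-access machine
(RAM).

Our proof rests on one change. We partition the tree into \emph{blocks} of about
$\log n$ consecutive vertices in preorder, without asking that a block be
connected. This has three benefits. First, a walk toward the root that has left a
block twice is confined to a set of $O(n/\log n)$ vertices, on which we can afford
logarithmic time per vertex. Second, a depth-first search tree interacts with its
blocks in one direction only: we can finish with a block before looking at any
earlier one. Third, the work left inside a block is an instance of the same
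problem, so we can simply repeat the reduction.

Several ingredients are borrowed. Cutting a traversal of a tree into blocks, and
noting that the links between blocks have a short description, is the idea behind
Jacobson's ``pioneer'' parentheses~\cite{jacobson}; Geary et al.~\cite{grrr} apply
it on two levels. Solving each distinct small instance once is a technique of Gabow
and Tarjan~\cite{gt} and Dixon, Rauch, and Tarjan~\cite{drt}, which Buchsbaum et
al.\ carried over to pointer machines. Other debts are noted where they arise.
Apart from textbook algorithms, we use two results without proof: Koml\'os's
comparison bound~\cite{komlos} and the randomized reduction of Karger, Klein, and
Tarjan~\cite{kkt}. The original proof also relies on both, and we need them only
for MSTs.

Section~\ref{sec:problems} states the problems and surveys earlier work.
Sections~\ref{sec:blocks} and~\ref{sec:small} develop our two tools.
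Sections~\ref{sec:nca} through~\ref{sec:ct} apply them and together prove
Theorem~\ref{thm:main}. Section~\ref{sec:remarks} closes with some remarks.

\section{Problem Definitions and Previous Work}
\label{sec:problems}

We write $n$ for the number of vertices and $m$ for the number of edges, arcs, or
queries. Logarithms are binary.

\subsection{Nearest Common Ancestors}

\begin{description}
\item[Off-Line NCAs:] The input is a rooted tree and $m$ pairs of vertices. For
each pair $v,w$, report the deepest common ancestor $\nca(v,w)$.
\end{description}

Aho, Hopcroft, and Ullman~\cite{ahu76} reduced this problem to disjoint set union.
Harel and Tarjan~\cite{ht} solved it in linear time on a RAM.

\subsection{Verification and Construction of Minimum Spanning Trees}

\begin{description}
\item[MST Construction:] The input is a connected graph with real edge weights.
Report a spanning tree of least weight.
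\item[MST Verification:] The input also includes a spanning tree. Decide whether
it has least weight.
\end{description}

Tarjan~\cite{tarjan79} verified MSTs in almost-linear time, and
Koml\'os~\cite{komlos} showed that linearly many comparisons suffice. Dixon et
al.~\cite{drt}, King~\cite{king}, and Hagerup~\cite{hagerup} gave successively
simpler linear-time RAM algorithms. Karger et al.~\cite{kkt} used verification to
construct an MST in linear expected time.

\subsection{Interval Analysis of Flowgraphs}

A \emph{flowgraph} is a directed graph with a root $r$ that reaches every vertex.

\begin{description}
\item[Interval Analysis:] The input is a flowgraph and a depth-first search tree
rooted at $r$. For each vertex $v$, report its \emph{head} $h(v)$: the nearest
proper ancestor $u$ such that $v$ has a path to $u$ through descendants of $u$, if
there is one.
\end{description}

Tarjan's algorithm~\cite{tarjan76} uses set union. It takes linear time on a RAM
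with the structure of Gabow and Tarjan~\cite{gt}.

\subsection{Finding Dominators}

In a flowgraph, $d$ \emph{dominates} $w$ if no path from $r$ to $w$ avoids $d$.

\begin{description}
\item[Finding Dominators:] For each $w\ne r$, report $\idom(w)$, the dominator of
$w$ other than $w$ that is dominated by all the other such dominators.
\end{description}

Lengauer and Tarjan~\cite{lt} obtained almost-linear time. Linear bounds are due to
Alstrup et al.~\cite{ahlt} and Buchsbaum et al.~\cite{bkrw} on a RAM, and to
Georgiadis and Tarjan~\cite{gt04} on a pointer machine. Fraczak et al.~\cite{fgmt}
and Gabow~\cite{gabow} later gave algorithms whose only nontrivial data structure
is that of Gabow and Tarjan. Fraczak et al.\ left a linear-time pointer-machine
implementation of theirs open.

\subsection{Building a Component Tree}

\begin{description}
\item[Component-Tree Construction:] The input is a tree and an ordering of its
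edges. Start with isolated vertices and insert the edges in this order. Report the
binary tree whose nodes are the components that ever exist, the children of a
component being the two that were joined to make it.
\end{description}

Thorup~\cite{thorup} builds such trees in linear time on a RAM.

\subsection{Conventions}

We work with a rooted forest $F$ whose vertices are $1,\dots,n$ in preorder. The
parent of $v$ is $p(v)$, and an artificial vertex $0$ is the parent of every root.
A vertex is its own ancestor. For an ancestor $u$ of $v$, $F(u,v]$ is the set of
vertices on the tree path from $u$ to $v$, excluding $u$. The descendants of a
vertex are numbered consecutively, so
\begin{equation}
\label{eq:interval}
\text{if $u$ is an ancestor of $v$ and $u\le w\le v$, then $u$ is an ancestor of $w$.}
\end{equation}
Any integer that we use as a sorting key is held as a pointer into an ordered list
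of records, such as the list of vertices. Each record serves as a bucket, so bucket
sort and radix sort run in linear time on a pointer machine. The minimum of an
empty set is $\infty$.

\section{Preorder Blocks}
\label{sec:blocks}

\subsection{Jumps}

Let $g=\lceil\log(n+1)\rceil$. Cut the list $1,\dots,n$ into \emph{blocks} of $g$
consecutive vertices, the last possibly shorter. Each block $B$ induces a forest
$F[B]$, already in preorder, with the same ancestor relation as $F$ has on $B$.

Let $\up(v)$ be the nearest ancestor of $v$ outside the block of $v$, and let
$\up(0)=0$. One pass in preorder computes these pointers. The \emph{jump ancestors}
of $x$ are $x,\up(x),\up(\up(x)),\dots,0$. They consist of $0$ and the deepest
ancestor of $x$ in each block that contains one. Define
\[
S=\{0\}\cup\{\up(b): b\text{ is the last vertex of a block}\}.
\]

\begin{lemma}
\label{lem:two}
For every $x$, $\up(\up(x))\in S$. Moreover, $\up$ maps $S$ into $S$.
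\end{lemma}
\begin{proof}
Let $y=\up(x)\ne0$, and let $b$ be the last vertex of the block of $y$. Then
$y\le b<x$, so $y$ is an ancestor of $b$ by~(\ref{eq:interval}). As they share a
block, $\up(y)=\up(b)\in S$. Taking $x$ to be the last vertex of a block gives the
second claim.
\end{proof}

\subsection{Finding Minima on Jump Paths}

We use the following variant of Tarjan's link-eval problem~\cite{tarjan79}. All
vertices start \emph{open}, and $0$ stays open.
\begin{description}
\item[$\close(v,c)$] Close the open vertex $v$ and give it the value $c$. (We omit
$c$ when values do not matter.)
\item[$\find(x)$] Return the first open jump ancestor of $x$.
\item[$\eval(x)$] Return the minimum value of the jump ancestors of $x$ that come
before $\find(x)$.
\end{description}

\begin{lemma}
\label{lem:ds}
Any on-line sequence of $m$ such operations takes $O(n+m)$ time.
\end{lemma}
\begin{proof}
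Store each vertex's status and value with it. A query follows $\up$ pointers until
it meets an open vertex or a member of $S$, which takes at most two steps by
Lemma~\ref{lem:two}. So it suffices to support the operations on $S$.

Partition $S$ into \emph{groups} according to $\find$. Partition the closed
vertices of each group into \emph{classes}, on each of which $\eval$ is constant.
Every vertex points to its group and its class, and these record the answers, so
queries take constant time. To merge two groups or two classes, redirect the
pointers of the smaller. Each group keeps its classes in a meldable max-heap, such
as a leftist heap~\cite{tarjan83}.

For $v\in S$, the operation $\close(v,c)$ affects only the group of $v$. It changes
$\find(x)$ to $\find(\up(v))$, and $\eval(x)$ to $\min\{\eval(x),c'\}$, where
$c'=\min\{c,\eval(\up(v))\}$. To carry it out, create a class $\{v\}$ of value
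$c'$. Delete from the heap every class of larger value, merging each into the new
class, and insert the new class. Then merge the group of $v$ with that of $\up(v)$
and meld their heaps.

At most $|S|$ classes are created, so there are $O(|S|)$ heap operations. A pointer
is redirected only when its set at least doubles. The total time is
$O(|S|\log|S|)$, which is $O(n)$ since $|S|\le n/g+2$.
\end{proof}

A \emph{sweep} visits the blocks from last to first, closing the vertices of each
block at the end of its visit. For a block $B=\{a,\dots,b\}$ and a vertex $x\ge a$,
let $x_B$ be the nearest ancestor of $x$ that is at most $b$. During the visit to
$B$, $\find(x)=x_B$, and $\eval(x)$ is the minimum value of the jump ancestors of
$x$ that exceed $b$.

\section{Small Instances}
\label{sec:small}

A \emph{block reduction} for a problem on forests has two linear-time phases. The
first turns an instance on $F$ into one instance of the same problem on each forest
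$F[B]$, using renumbered copies of the vertices. The second recovers the solution
from the solutions of these instances. Apply a block reduction to the input, and
again to each resulting instance. This takes linear time and leaves \emph{small}
instances of linear total size, each with at most $k=O(\log\log n)$ vertices. We
solve them all together by a version of the method of Buchsbaum et
al.~\cite{bgkrtw}; see also Cai and Paige~\cite{cp}.

A \emph{description} of a small instance consists of a triple $(v,p(v),\ell(v))$
for each vertex $v$, where $\ell(v)$ is an optional label, and a list of pairs,
possibly with repetitions. All entries are pointers into one shared list
$0,\dots,k$. The \emph{type} of the instance is the set of these tuples. A
\emph{plan} for a type is a decision tree that solves every instance of that type.
Each internal node compares the weights of two vertices, and each leaf lists an
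answer in $\{0,\dots,k\}$ for each tuple, in sorted order. The depth must be linear
in the number of tuples. Only Section~\ref{sec:mst} has weights; everywhere else a
plan is a single leaf.

\begin{lemma}
\label{lem:small}
A problem is solvable in linear time if it has a block reduction, descriptions of
all the small instances can be produced in linear total time, and a plan for any
type can be built in $2^{k^{O(1)}}$ time.
\end{lemma}
\begin{proof}
Radix sort the tuples of all the descriptions together. Put all instances in one
class, and scan the distinct tuples in order. Every instance containing the current
tuple appends it to a private list, once, and moves from its class $C$ to a new
class. That class is created when the first such instance leaves $C$, and is
remembered at $C$. Repeated tuples point to the retained copy. After linear time
each instance has a sorted list of its distinct tuples, and two instances share a
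class exactly when they have the same type.

There are $2^{O(k^3)}$ types, so building one plan for each nonempty class takes
$2^{k^{O(1)}}=O(n)$ time. Now take the instances one at a time. Make the records of
the shared list point to the corresponding vertices of the instance, walk down its
plan, and read the answers along its list of tuples. This takes time linear in the
size of the instance. Finally, run the second phases of the reductions.
\end{proof}

\section{Nearest Common Ancestors}
\label{sec:nca}

We first solve a more general problem, the off-line case of set union on a static
tree~\cite{gt}.

\begin{description}
\item[Live Ancestors:] All vertices of $F$ start live. The input is a list of
operations $\okill(v)$, which makes $v\neq0$ dead, and queries $\live(x)$, which
ask for the nearest live ancestor of $x$. Answer all the queries.
\end{description}

By appending operations, we may assume that every $v\ne0$ is killed exactly once.
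One pass in preorder finds, for each $v$, the last operation that kills a vertex of
$F(\up(v),v]$. Scan the list, closing $v$ when this operation is reached, and
append each $\okill$ to a list for the block of its vertex. On reaching $\live(x)$,
let $z=\find(x)$. All of $F(z,x]$ is dead. If $z=0$, the answer is $0$. Otherwise
$F(\up(z),z]$ contains a live vertex, so the answer lies in the block of $z$;
append $\live(z)$ to the list for that block. By Lemma~\ref{lem:ds}, this is a
block reduction.

In a small instance, label each vertex with its position in the order of kills.
Describe a query $\live(x)$ by the pair consisting of $x$ and the number of earlier
kills. The type determines the answers, so Lemma~\ref{lem:small} gives:

\begin{theorem}
\label{thm:live}
The live ancestors problem can be solved in $O(n+m)$ time.
\end{theorem}

Suppose that each vertex has a key. A \emph{threshold query} $(x,\tau)$ asks for
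the nearest ancestor of $x$ whose key is at most $\tau$, or for $0$ if there is
none. We also allow ``less than $\tau$''.

\begin{corollary}
\label{cor:threshold}
If keys and thresholds are vertices of $F$ or $0$, then $m$ threshold queries can
be answered in $O(n+m)$ time. So can $m$ NCA queries.
\end{corollary}
\begin{proof}
Use a bucket sort to kill the vertices in decreasing order of key, placing each
query just after the kills of the vertices whose keys are too large for it. For
$v\le w$, (\ref{eq:interval}) shows that $\nca(v,w)$ is the nearest ancestor of $w$
that is at most $v$. This is a threshold query, with each vertex as its own key.
\end{proof}

\section{Minimum Spanning Trees}
\label{sec:mst}

\subsection{Path Minima}

Give the vertices of $F$ real weights, breaking ties by vertex number. A query
$(u,x)$, where $u\ne0$ is an ancestor of $x$, asks for the lightest vertex of
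$F(u,x]$, if this set is nonempty.

Do a sweep in which the value of $v$ is the lightest vertex of $F(\up(v),v]$; one
pass in preorder computes these values. While visiting $B$, split each query
$(u,x)$ with $u\in B$ at $x_B=\find(x)$. The lightest vertex of $F(x_B,x]$ is
$\eval(x)$, and what remains is the query $(u,x_B)$ on $F[B]$. One comparison
combines the two answers. This is a block reduction.

The pairs that describe a small instance are its queries. Following Dixon et
al.~\cite{drt}, we obtain plans from this result.

\begin{theorem}[Koml\'os~\cite{komlos}]
For any rooted tree with $k$ vertices and any $q$ paths, each joining a vertex to
one of its ancestors, there is a decision tree that finds the lightest vertex of
every path with $O(k+q)$ comparisons of vertex weights.
\end{theorem}

It therefore suffices to build a decision tree of minimum depth, which we do by
exhaustive search. There are $2^{k^{O(1)}}$ sequences of comparisons with outcomes
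in which no comparison is repeated. Give a sequence cost zero if all orderings of
the vertices consistent with it yield the same answers. Otherwise its cost is one
plus the minimum, over all new comparisons, of the larger of the costs of the two
extensions. The minimizing comparisons form the plan. By Lemma~\ref{lem:small},
$m$ path minima take $O(n+m)$ time.

\subsection{Verification and Construction}

Given a forest in a weighted graph, call an edge \emph{heavy} if its ends are
joined by a forest path whose edges are all lighter than it. A spanning tree is
minimum exactly when no edge is lighter than some edge on the tree path between its
ends. Both conditions can be tested once we know the heaviest edge on each such
path. Root the forest, give each non-root vertex the weight of the edge to its
parent, and reverse the order of weights. For each edge $\{x,y\}$ compute
$u=\nca(x,y)$. If $u=0$ there is no path; otherwise ask the queries $(u,x)$ and
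$(u,y)$.

Karger, Klein, and Tarjan~\cite{kkt} prove that an MST can be found in $O(m)$
expected time, given a linear-time procedure that lists the heavy edges for a given
forest. The rest of their algorithm consists of coin flips and Bor\r{u}vka steps,
which need only graph search and bucket sorting by vertex. Hence:

\begin{theorem}
\label{thm:mst}
An MST can be verified in $O(m)$ time and constructed in $O(m)$ expected time.
\end{theorem}

\section{Interval Analysis}
\label{sec:ia}

\subsection{Block Graphs}

This subsection also serves Section~\ref{sec:dom}. A \emph{search graph} $G$
consists of a forest $F$ in preorder, its \emph{tree arcs} $(p(v),v)$ for
$p(v)\ne0$, and a list of \emph{decreasing arcs} $(x,y)$ with $x>y$. Write
$v\reach{u}w$ if there is a path from $v$ to $w$, possibly of length zero, all of
whose vertices are at least $u$.

Number a flowgraph in the preorder of a depth-first search. Every arc $(x,y)$ with
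$x<y$ then leads from an ancestor to a descendant~\cite{tarjan72}, and can be
replaced by a tree path. So deleting self-loops and the non-tree arcs of this kind
gives a search graph with the same relations $\reach{u}$. The following standard
fact holds in both graphs.

\begin{lemma}
\label{lem:dfs}
A path that starts at a descendant of $u$ and has no vertex less than $u$ contains
only descendants of $u$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be an arc of the path, with $x$ a descendant of $u$. If $y>x$, then $y$
is a descendant of $x$. If $u\le y\le x$, apply~(\ref{eq:interval}).
\end{proof}

The \emph{block graph} $G_B$ is the search graph on $F[B]$ that has an arc
$(x_B,y)$ for each decreasing arc $(x,y)$ of $G$ with $y\in B$ and $x_B>y$. One
sweep builds all the block graphs in linear time.

\begin{lemma}
\label{lem:project}
For $u,v,w\in B$, we have $v\reach{u}w$ in $G$ if and only if $v\reach{u}w$ in
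$G_B$.
\end{lemma}
\begin{proof}
An arc $(x_B,y)$ of $G_B$ can be replaced in $G$ by the tree path from $x_B$ to $x$
followed by $(x,y)$. Conversely, cut a path of $G$ that witnesses $v\reach{u}w$ at
its vertices in $B$. A piece with one arc is in $G_B$. Any other piece starts at
some $s\in B$, passes through later blocks, and ends with an arc $(x,y)$ into $B$.
By Lemma~\ref{lem:dfs}, $x$ is a descendant of $s$, and hence so is $x_B$. Replace
the piece by the tree path from $s$ to $x_B$, followed by the arc $(x_B,y)$ if
$x_B>y$. If instead $x_B\le y$, then $y$ is a descendant of $x_B$
by~(\ref{eq:interval}), and we continue along the tree.
\end{proof}

\subsection{From Local Heads to Heads}

Let $L(u)$ be the set of descendants $v$ of $u$ with $v\reach{u}u$. By
Lemma~\ref{lem:dfs}, $h(v)$ is the largest $u\ne v$ with $v\in L(u)$; we set
$h(v)=0$ if there is none. Concatenating paths shows that
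\begin{equation}
\label{eq:loop}
\text{if $v\in L(u)$, then $F(u,v]\subseteq L(u)$ and $L(v)\subseteq L(u)$.}
\end{equation}
The \emph{local head} of $v\in B$ is its head in $G_B$. By Lemma~\ref{lem:project},
this is $h(v)$ if $h(v)\in B$, and $0$ otherwise. To obtain a block reduction, we
must compute all heads from the local heads in linear time.

We use a form of Tarjan's algorithm~\cite{tarjan76}. Every vertex $v$ starts live,
with an empty bag $R(v)$. There is one round for each $u=n,\dots,1$. Killing $v$ in
round $u$ also moves the contents of $R(v)$ to $R(u)$.
\begin{description}
\item[Step 1:] For each decreasing arc $(x,y)$ with $\nca(x,y)=u$, put $x$ in
$R(\live(y))$.
\item[Step 2:] Kill the vertices whose local head is $u$.
\item[Step 3:] While $R(u)$ is nonempty, remove an entry $x$. List the live
vertices of $F(u,x]$ by calling $\live$ on $x$, and then on the parent of each
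vertex found, until $u$ is returned. Then kill the listed vertices.
\end{description}

\begin{lemma}
\label{lem:rounds}
Round $u$ kills exactly the vertices whose head is $u$.
\end{lemma}
\begin{proof}
Assume this for the earlier rounds. Consider a decreasing arc $(x,y)$ with
$w=\nca(x,y)\ge u$. Round $w$ puts $x$ in $R(z)$, where $z=\live(y)$ lies on the
tree path from $w$ to $y$. This entry is removed in round $w$ if $z=w$, and
otherwise in the round that kills $z$. We claim that $y\in L(z)$. This is clear if
$y=z$. Otherwise $y$ is dead when round $w$ starts, and by~(\ref{eq:loop}) so is
all of $F(h(y),y]$. Thus $\live(h(y))=z$. By induction on depth $h(y)\in L(z)$, and
so $y\in L(h(y))\subseteq L(z)$.

Every vertex killed in round $u$ belongs to $L(u)$, by induction on time. This is
clear for Step 2. If Step 3 removes the entry for $(x,y)$, then $z$ is $u$ or has
been killed in this round, so $y\in L(z)\subseteq L(u)$. Since $w\ge u$ is an
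ancestor of $y$, both $w$ and $x$ are descendants of $u$. Hence $x\in L(u)$, and
$F(u,x]\subseteq L(u)$.

Conversely, we show that for every $x\in L(u)$, all of $F(u,x]$ is dead after round
$u$. Use induction on the length of a path witnessing $x\reach{u}u$. The case $x=u$
is trivial. Otherwise let $(x,y)$ be the first arc. Then $y\in L(u)$ by
Lemma~\ref{lem:dfs}, so $F(u,y]$ is dead. If $(x,y)$ is a tree arc, we are done. If
not, define $w$ and $z$ as above; $w$ is a descendant of $u$. Either $z=w$ or $z$
is dead, so the entry for $(x,y)$ was removed in some round $u'$ with
$u\le u'\le w$, where $u'$ is an ancestor of $y$ and hence of $w$. That removal
left $F(u',x]$ dead, and $F(u,u']\subseteq F(u,y]$ is dead too.

So round $u$ kills exactly the vertices of $L(u)\setminus\{u\}$ that survived the
earlier rounds. These are the vertices with head $u$.
\end{proof}

The algorithm makes $O(n+m)$ calls to $\live$, and it remains to answer them. By
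Lemma~\ref{lem:rounds} and~(\ref{eq:loop}), at the time of each call, a vertex $v$
is dead only if all of $F(h(v),v]$ is dead. Let $\otop(v)$ be the nearest ancestor
of $v$ with local head $0$; it lies in the block of $v$. Close $v$ when $\otop(v)$
is killed. This can happen only after all the rounds for the block of $v$, by which
time $F(\otop(v),v]$ is dead. So if $v$ is closed at the time of a call, all of
$F(\up(v),v]$ is dead.

Consider a call $\live(x)$ in round $u\in B$. Here $x$ is a descendant of $u$, and
all of $B$ is open. Let $z=\find(x)$. Then $\live(x)=\live(z)$, and there are three
cases.
\begin{itemize}
\item[(i)] $z$ is in a later block than $B$. Since $z$ is open, $\otop(z)$ is live,
and it is the answer.
\item[(ii)] $z=x_B$ and the call is in Step 3. Then $F(u,z]\subseteq L(u)\cap B$.
These vertices have local heads at least $u$, so they are dead, and the answer is
$u$.
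\item[(iii)] $z=x_B$ and the call is in Step 1. The answer is the nearest ancestor
of $x_B$ whose local head is at most $u$.
\end{itemize}
The calls in Step 1 and their rounds are known in advance. So three uses of
Corollary~\ref{cor:threshold} precompute everything that case (iii) needs: the NCAs
of the arcs, then the vertices $x_B$, then the answers. By Lemma~\ref{lem:ds} all
rounds take linear time, and we have a block reduction. The pairs that describe a
small instance are its decreasing arcs, and its plan lists the heads, computed from
their definition. Lemma~\ref{lem:small} gives:

\begin{theorem}
\label{thm:ia}
Interval analysis takes $O(m)$ time.
\end{theorem}

\section{Dominators}
\label{sec:dom}

Like Lengauer and Tarjan~\cite{lt}, we compute semi-dominators first. From
Section~\ref{sec:ia} we need only Lemmas~\ref{lem:dfs} and~\ref{lem:project}.

\subsection{Semi-Dominators}

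We use the formulation by tags of Buchsbaum et al.~\cite{bgkrtw}. Each vertex $v$
of a search graph has a \emph{tag} $t(v)$, which is a vertex of the original
flowgraph. For $u\le w$, let
\[
M_u(w)=\min\{t(v): v\reach{u}w\}.
\]
The problem is to compute $M_w(w)$ for every $w$. If $t(v)$ is the smallest among
$v$ and its predecessors in the flowgraph, then $M_w(w)$ is the
\emph{semi-dominator} $\sdom(w)$.

For a vertex $z$ whose block begins with $a$, let $\mu(z)=M_a(z)$. These values
play the role of the microtags of~\cite{bgkrtw}. In the next two lemmas,
$B=\{a,\dots,b\}$ is a block.

\begin{lemma}
\label{lem:mu}
For $x>b$, $M_{b+1}(x)$ is the minimum of $\mu(z)$ over the jump ancestors $z>b$ of
$x$.
\end{lemma}
\begin{proof}
A path that witnesses $\mu(z)$ has all its vertices greater than $b$, and it
extends along the tree to $x$. Thus $M_{b+1}(x)\le\mu(z)$. Conversely, take a path
witnessing $v\reach{b+1}x$, and let $s$ be its smallest vertex. By
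Lemma~\ref{lem:dfs}, $s$ is an ancestor of $x$. The jump ancestor $z$ of $x$ in the
block of $s$ is a descendant of $s$. Hence $v\reach{s}z$, and $\mu(z)\le t(v)$.
\end{proof}

For $y\in B$, let $t_B(y)$ be the minimum of $t(y)$ and the values $M_{b+1}(x)$
over all arcs $(x,y)$ with $x>b$.

\begin{lemma}
\label{lem:local}
For $u\le w$ in $B$, \ $M_u(w)=\min\{t_B(y): y\reach{u}w\text{ in }G_B\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:project}, we may read $y\reach{u}w$ in $G$, for $y\in B$. Each
term $t_B(y)$ is the tag of a vertex $v$ with $v\reach{u}y$, so it is at least
$M_u(w)$. Conversely, take a path witnessing $v\reach{u}w$, and let $y$ be its
first vertex in $B$. All the preceding vertices exceed $b$, so $t_B(y)\le t(v)$.
\end{proof}

The algorithm is one sweep, in which each vertex $w$ receives the value $\mu(w)$.
The visit to $B$ has two steps.
\begin{description}
\item[Step 1:] For each $y\in B$, set $t_B(y)$ to the minimum of $t(y)$ and the
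values $\eval(x)$ over all decreasing arcs $(x,y)$. This is correct by
Lemma~\ref{lem:mu}, since $\eval(x)=\infty$ for $x\in B$.
\item[Step 2:] For each $w\in B$, compute the minimum of $t_B(y)$ over all $y$ that
reach $w$ in $G_B$. To do so in linear time, find the strong components of
$G_B$~\cite{tarjan72} and propagate minima through them in topological order. The
result is $\mu(w)$, by Lemma~\ref{lem:local} with $u=a$.
\end{description}
Lemma~\ref{lem:local} with $u=w$ says that solving the problem on $G_B$ with tags
$t_B$ yields $M_w(w)$ for all $w\in B$. So the sweep is a block reduction.

One bucket sort of the tags of all the small instances ranks the vertices of each
instance by tag, with ties broken arbitrarily. Use these ranks as labels and the
decreasing arcs as pairs. The type then determines, for each $w$, a vertex whose
tag is $M_w(w)$. By Lemma~\ref{lem:small}, all semi-dominators can be found in
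$O(m)$ time.

\subsection{Immediate Dominators}

Let $w\ne r$. Since $\sdom(w)\le p(w)<w$, there is an arc $(\sdom(w),v)$ with
$v\reach{w}w$. By Lemma~\ref{lem:dfs}, $\sdom(w)$ is a proper ancestor of $w$.
Every dominator of $w$ is also an ancestor of $w$, and $\idom(w)$ is the deepest
one other than $w$. The next lemma is implicit in~\cite{lt}.

\begin{lemma}
\label{lem:cover}
A proper ancestor $d\ne0$ of $w$ fails to dominate $w$ if and only if $\sdom(v)<d$
for some $v\in F(d,w]$.
\end{lemma}
\begin{proof}
Given such a $v$, follow the tree from $r$ to $\sdom(v)$, then a path to $v$
through vertices that are at least $v$, then the tree to $w$. This avoids $d$.
Conversely, take a path from $r$ to $w$ that avoids $d$. Let $s$ be its last vertex
less than $d$, and let $v$ be the smallest vertex that comes after $s$. Then $v>d$,
and $v$ is an ancestor of $w$ by Lemma~\ref{lem:dfs}. The successor of $s$ on the
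path has tag at most $s$, so $\sdom(v)\le s<d$.
\end{proof}

Lengauer and Tarjan finish by computing path minima. A threshold query is enough.
The vertex $u$ below is closely related to the relative dominator that Fraczak et
al.~\cite{fgmt} obtain by contraction.

\begin{lemma}
\label{lem:idom}
For $w\ne r$, let $u$ be the nearest ancestor of $w$ with $\sdom(u)<\sdom(w)$, or
$0$ if there is none. If $u\le\sdom(w)$, then $\idom(w)=\sdom(w)$. Otherwise
$\idom(w)=\idom(u)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cover}. Taking $v=w$ shows that no vertex strictly between
$\sdom(w)$ and $w$ dominates $w$. Also, $\sdom(v)\ge\sdom(w)$ for all
$v\in F(u,w]$. If $u\le\sdom(w)$, it follows that $\sdom(w)$ dominates $w$, as
required. Otherwise all dominators of $w$ except $w$ are proper ancestors of $u$.
Let $d$ be a proper ancestor of $u$. If some $v\in F(u,w]$ has $\sdom(v)<d$, then
$\sdom(u)<d$ as well. So $d$ dominates $w$ exactly when it dominates $u$.
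\end{proof}

Find all the vertices $u$ by Corollary~\ref{cor:threshold}, with semi-dominators as
keys, and apply Lemma~\ref{lem:idom} in preorder. This proves:

\begin{theorem}
\label{thm:dom}
All immediate dominators can be found in $O(m)$ time.
\end{theorem}

\section{Component Trees}
\label{sec:ct}

We use the usual reduction to set union~\cite{bgkrtw,thorup}. Root the given tree,
and regard a vertex as dead once the edge to its parent has been inserted. Then
$\live(x)$ is the highest vertex of the current component of $x$. For each edge
$(p(v),v)$, in the given order, write down $\okill(v)$ followed by $\live(v)$.
Theorem~\ref{thm:live} supplies the answer $f(v)$ to each query.

Now go through the edges again, keeping the node for each current component at its
highest vertex. Initially each vertex holds a leaf. For the edge $(p(v),v)$, create
a node whose children are the nodes held at $v$ and $f(v)$, and keep it at $f(v)$.
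Hence:

\begin{theorem}
\label{thm:ct}
A component tree can be built in $O(n)$ time.
\end{theorem}

As noted in~\cite{bgkrtw}, the version in which edges are inserted in groups
follows by contracting adjacent nodes created by the same group.

\section{Concluding Remarks}
\label{sec:remarks}

Corollary~\ref{cor:threshold} and Theorems~\ref{thm:mst}, \ref{thm:ia},
\ref{thm:dom}, and~\ref{thm:ct} establish Theorem~\ref{thm:main}. One partition and
one data structure serve all six problems. Everything that crosses a block boundary
is handled on-line, by Lemma~\ref{lem:ds}. Everything inside a block can be
postponed, and it is only there that we need the whole input in advance. In
particular, we do not obtain an on-line structure for set union on a static tree.
We have not implemented the algorithms and make no claim about their speed in
practice.

\end{document}
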